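\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Definition}[equation]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
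\newcommand{\bF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Coherent pullback over coherent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism has coherent pullback if its pullback functor preserves bounded coherent complexes. Cautis and Williams proved that this property survives tamely presented base change when the target is a tamely presented affine scheme. We prove this for every coherent affine scheme and every coherent geometric stack, and show that it fails without coherence. We also remove all tameness assumptions on the source from their theorems that coherent pullback commutes with sheaf Hom and $!$-pullback. Finally, we show that for arbitrary sources these compatibilities can fail over a stably coherent target.
\end{abstract}

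\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Convolution of coherent sheaves on spaces of infinite type, as in the theory of Coulomb branches \cite{CW2} or the coherent Satake equivalence \cite{Lia}, involves pulling back along maps of infinite Tor-dimension. The inclusion of the origin in $\mathbb{A}^\infty$ is a typical case. Such a map $h: Y' \to Y$ may nevertheless have \emph{coherent pullback}, meaning that $h^*$ takes $\Coh(Y)$ to $\Coh(Y')$. To work with these maps one needs to know that they can be base changed, and that $h^*$ commutes with sheaf Hom and with $!$-pullback along proper maps.

Cautis and Williams \cite{CW} establish these facts for \emph{tamely presented} objects, which are roughly inverse limits of finite-type objects along flat maps. Their base change theorem \cite[Thm. 3.11]{CW} concerns a ring map $A \to B$ with coherent pullback and a strictly tamely presented $A$-algebra $A'$. It says that $A' \to B \ot_A A'$ has coherent pullback, provided $A$ is strictly tamely presented over a Noetherian ring. They note that the proof works if $A$ and $A'$ are coherent and $\pi_0A$ is stably coherent, that is, all its polynomial rings are coherent \cite[Rem. 3.16]{CW}. For stacks they impose stability under tamely presented base change as a separate condition, called \emph{stable} coherent pullback.

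All of these statements make sense over any coherent base, and we ask which of them are true there. We find that the base change theorem is true, for stacks as well as rings. The compatibilities with sheaf Hom and $!$-pullback need no tameness of $Y'$, but in that generality they do need more than coherence of $Y$.

\subsection{Technical overview}
In Section \ref{sec:affine} we prove the base change theorem assuming only that $A$ is coherent (Theorem \ref{thm:affine}). Neither $A[x]$ nor $A'$ has to be coherent. Coherence of $A$ cannot be dropped, even when $A'$ is a localization of $A$ (Example \ref{ex:sharp}).

In Section \ref{sec:stacks} we show that every morphism with coherent pullback to a coherent geometric stack has stable coherent pullback (Theorem \ref{thm:stacks}). The two notions of \cite{CW} therefore coincide for such targets.

In Section \ref{sec:BC} we consider the Beck-Chevalley maps
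\begin{equation}\label{eq:BC}
h^* \cHom(\cF,\cG) \to \cHom(h^*\cF, h^*\cG), \qquad h'^* f^! \cG \to f'^! h^* \cG .
\end{equation}
Here $\cF$ and $\cG$ are coherent, $f: X \to Y$ is proper and almost finitely presented, and $f'$, $h'$ are the base changes of $f$, $h$. We show these maps are isomorphisms whenever $\cF$, respectively $f$, is locally pulled back from a Noetherian ring, along a map that need not be flat (Theorem \ref{thm:BC}). Nothing is required of $Y'$. This covers all tamely presented $Y$, and also flat finitely presented schemes over valuation rings. We then remove the tameness of $Y'$ from the ind-coherent results \cite[Props. 6.17, 7.14]{CW} (Theorem \ref{thm:IndCoh}).

In Section \ref{sec:counter} we construct a stably coherent ring $A$ and a map $A \to B$ with coherent pullback for which both maps (\ref{eq:BC}) fail to be isomorphisms (Theorem \ref{thm:counter}). We make no coherence claim about $B$, and we leave open whether (\ref{eq:BC}) can fail when source and target are both coherent.

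\subsection{Relations to existing literature}
The proof of \cite[Thm. 3.11]{CW} adjoins one variable at a time using a result of Swan \cite{Swa}, and so needs each intermediate polynomial ring to be coherent. We instead encode eventual vanishing of Tor as flatness of a single reduced product, and apply the Koszul resolution of the diagonal to all variables at once. The link between coherence and flatness of products is due to Chase \cite{Cha}. Resolutions of the diagonal have been used in related ways: in Vogel's theory of regular non-coherent rings \cite{Bih}, and by Pavlov and Dusman \cite{PD} to bound the flat dimension of products over flat algebras with Noetherian base.

When $h$ is of finite Tor-dimension, (\ref{eq:BC}) is treated in \cite{LN, Gai, CWig}, and \cite{Nee} gives refinements for unbounded complexes. The only results we know beyond finite Tor-dimension are those of \cite[Secs. 6, 7]{CW}. They approximate $h$ by maps of finite Tor-dimension, using tameness of both $Y$ and $Y'$. Our quasi-coherent argument replaces this by the familiar method of reduction to residue fields. Our ind-coherent argument follows theirs, with two inputs changed. Infinite tensor products of Artinian rings were recently used as a source of counterexamples by Dai and Hu \cite{DH}. Those rings are tamely presented, so they cannot serve in Section \ref{sec:counter}.

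\section{Conventions}

Our terminology is that of \cite{CW}, except that we index homologically.

\begin{itemize}
\item Rings are connective $\mathbb{E}_\infty$-rings, and stacks are over a fixed Noetherian ring $k$. Tensor products and $\Hom$ are derived, except where stated in Section \ref{sec:counter}. We write $A\{x_1, \dotsc, x_n\}$ for a free $A$-algebra.

\item An object is $m$-truncated if $\pi_i$ vanishes for $i > m$, and truncated if this holds for some $m$. A module is coherent if it is truncated and almost perfect. A ring $A$ is coherent if $\pi_0A$ is coherent and each $\pi_iA$ is finitely presented over it. In that case finitely presented $\pi_0A$-modules are coherent $A$-modules.

\item An $A$-algebra is finitely $j$-presented if it is compact among $j$-truncated $A$-algebras. An $A$-algebra $A'$ is strictly tamely presented if each $\tau_{\leq j}A'$ is a filtered colimit of finitely $j$-presented $A$-algebras over which it is flat.

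\item A geometric stack $Y$ has affine diagonal and a flat cover $\Spec A \to Y$. It is coherent if $A$ can be chosen coherent and $\QCoh(Y)^\heartsuit$ is compactly generated. Every object of this heart is then a filtered colimit of coherent ones \cite[Sec. 4.1]{CW}.

\item A geometric morphism $Z \to Y$ is tamely presented if for each $\Spec A \to Y$ there is a strictly tamely presented flat cover $\Spec A' \to Z \times_Y \Spec A$ with $A'$ strictly tamely presented over $A$. A morphism of truncated geometric stacks has stable coherent pullback if its base change along every tamely presented morphism with truncated source has coherent pullback.
\end{itemize}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] Tensoring with an almost perfect module commutes with products of connective modules. Conversely, a connective module $X$ over an ordinary ring $S$ is almost perfect if $X \ot_S S^J \cong X^J$ for all sets $J$ \cite[Tag 0CYB]{Sta}.

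\item[(F2)] A connective $R$-module is almost perfect if its base change to $\pi_0R$ is \cite[Prop. 2.7.3.2]{SAG}. A map $R \to R'$ which is finitely presented on $\pi_0$ is almost finitely presented if and only if its cotangent complex $L_{R'/R}$ is almost perfect \cite[Thm. 7.4.3.18]{HA}. If such a map is also surjective on $\pi_0$, then $R'$ is an almost perfect $R$-module \cite[Sec. 5.2.2]{SAG}.

\item[(F3)] If $R'$ is finitely $j$-presented over $R$, then $L_{R'/R}$ is perfect to order $j$ \cite[Prop. 4.1.2.1]{SAG}. This property of a module depends only on its $j$-truncation, and holds for all $j$ exactly when the module is almost perfect.
\end{enumerate}

\section{Affine schemes}\label{sec:affine}

The goal of this section is the following theorem. We first approximate coherent $A'$-modules using finitely many variables (Lemma \ref{lem:approx}), then prove a boundedness criterion (Proposition \ref{prop:small}) in a form that also applies to stacks.

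\begin{Theorem}\label{thm:affine}
Let $A$ be a coherent ring. If $A \to B$ has coherent pullback and $A \to A'$ is strictly tamely presented, then $A' \to B \ot_A A'$ has coherent pullback.
\end{Theorem}

\subsection{Approximation}
The point of the next lemma is that $n$ does not depend on $t$. When $A'$ is almost finitely presented over $A$ one can simply take $K = M$.

\begin{Lemma}\label{lem:approx}
Let $A \to A'$ be strictly tamely presented and $M$ a connective coherent $A'$-module. There is an $A$-algebra map $P = A\{x_1, \dotsc, x_n\} \to A'$ with the following property. For every $t$ there is a $P$-linear map $K \to M$, with $K$ connective and almost perfect over $P$, such that for every connective $A$-module $Q$ the image of
$$\pi_t(K \ot_A Q) \to \pi_t(M \ot_A Q)$$
generates the target over $\pi_0A'$.
\end{Lemma}

\begin{proof}
Suppose $M$ is $m$-truncated, and put $A'_m = \tau_{\leq m}A'$ and $S = \pi_0A'$. By \cite[Cor. 4.5.1.10]{SAG} there are a finitely $m$-presented $A$-algebra $A_0$, a flat map $A_0 \to A'_m$, and a connective $A_0$-module $M_0$ with $M \cong M_0 \ot_{A_0} A'_m$.

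The ring $A_0 \times_{A'_m} A'$ has the same $\pi_0$ as $A_0$. A finite presentation of this $\pi_0A$-algebra gives maps
$$P = A\{x_1, \dotsc, x_n\} \to R \to A_0 \times_{A'_m} A',$$
where $R$ is obtained from $P$ by attaching finitely many $1$-cells and $\pi_0R \cong \pi_0A_0$. Thus $S$ is flat over $\pi_0R$, and $R$ is an almost perfect $P$-module by (F2). Consider the map of $S$-algebras
$$D := A_0 \ot_R S \to D' := A'_m \ot_{A'} S,$$
which is the identity of $S$ on $\pi_0$.

\emph{Step 1: $D'$ is an almost perfect $D$-module.} By (F2) it suffices to show that $L_{D'/D} \ot S$ is almost perfect. For a ring $T$ mapping to $S$, put $\lambda(T) = L_{\pi_0T/T} \ot S$. Transitivity of cotangent complexes gives, for $T \to T'$ over $S$,
\begin{equation}\label{eq:lambda}
\cofib\big(\lambda(T) \to \lambda(T')\big) \cong \cofib\big(L_{T'/T} \ot S \to L_{\pi_0T'/\pi_0T} \ot S\big).
\end{equation}
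This vanishes if $T \to T'$ is flat, so $\lambda(A_0) \cong \lambda(A'_m)$. Using transitivity again,
$$L_{D'/D} \ot S \cong \cofib\big(L_{A_0/R} \ot S \to L_{A'_m/A'} \ot S\big) \cong \cofib\big(\lambda(R) \to \lambda(A')\big).$$

Fix $j$. The map $R \to \tau_{\leq j}A'$ factors through a flat map $A_1 \to \tau_{\leq j}A'$ with $A_1$ finitely $j$-presented over $A$. The map $\lambda(A') \to \lambda(\tau_{\leq j}A') \cong \lambda(A_1)$ has $(j+2)$-connective fiber. Hence $L_{D'/D} \ot S$ has the same $j$-truncation as (\ref{eq:lambda}) for the map $R \to A_1$.

Now $L_{A_1/R}$ is perfect to order $j$, by (F3) and because $L_{R/A}$ is perfect. The map $\pi_0R \to \pi_0A_1$ is finitely presented. It is flat along the image of $\Spec S$, since $S$ is flat over both rings. By openness of the flat locus it is flat on a neighborhood of this image, and there it is almost finitely presented by Noetherian approximation. So $L_{\pi_0A_1/\pi_0R} \ot S$ is almost perfect. It follows that $L_{D'/D} \ot S$ is perfect to order $j$, for every $j$.

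\emph{Step 2: $X := M_0 \ot_R S$ is an almost perfect $S$-module.} For a set $J$, the cofiber $\Gamma(X)$ of $X \ot_S S^J \to X^J$ is a connective $D$-module. Step 1 and (F1) give
$$\Gamma(X) \ot_D D' \cong \Gamma(X \ot_D D') \cong \Gamma(M \ot_{A'} S) = 0.$$
Since $\pi_0D = \pi_0D'$, the functor $- \ot_D D'$ preserves the lowest nonzero homotopy group. Thus $\Gamma(X) = 0$, and (F1) applies.

\emph{Step 3: construction of $K$.} Let $\Sigma \subset \Spec \pi_0R$ be the image of $\Spec S$. By induction on $i$ we find a connective perfect $R$-module $K$ and a map $K \to M_0$ whose cofiber $Z$ is $i$-connective at every point of $\Sigma$. For $i = 0$ take $K = 0$.

Given such a $K$, the module $Z \ot_R S$ is $i$-connective, and it is almost perfect by Step 2. Hence $\pi_i(Z \ot_R S) \cong \pi_i(Z) \ot_{\pi_0R} S$ is generated by finitely many elements of $\pi_iZ$. A flat local homomorphism is faithfully flat, so these elements generate $\pi_iZ$ at every point of $\Sigma$. Let $Z'$ be the cofiber of the map $R^r[i] \to Z$ they define. The fiber of $M_0 \to Z'$ is an extension of $R^r[i]$ by $K$, and completes the induction.

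For $i = t+1$ the map $\pi_t(K \ot_A Q) \to \pi_t(M_0 \ot_A Q)$ is surjective at every point of $\Sigma$. This proves the lemma, since $\pi_t(M \ot_A Q) \cong \pi_t(M_0 \ot_A Q) \ot_{\pi_0R} S$ by flatness.
\end{proof}

\subsection{Base change}
Let $A$ be coherent and let $N$ be a connective $A$-module. Consider the finitely presented $\pi_0A$-modules $C$ for which $C \ot_A N$ is truncated. We call an ordinary $\pi_0A$-module \emph{$N$-small} if it lies in the closure of this class under finite sums and filtered colimits.

\begin{Proposition}\label{prop:small}
Let $A \to A'$ be strictly tamely presented and $M$ a coherent $A'$-module. Suppose there is a faithfully flat map $A' \to A''$ such that the homotopy groups of $M'' = M \ot_{A'} A''$ are $N$-small. Then $M \ot_A N$ is truncated.
\end{Proposition}

\begin{proof}
We may assume $M$ is connective and $m$-truncated. Put $Q_0 = N$, and let $Q_{i+1}$ be the fiber of a map from a free $A$-module to $Q_i$ which is surjective on $\pi_0$. Each $Q_i$ is connective, and for any $e$-truncated $A$-module $C$ we have
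\begin{equation}\label{eq:shift}
\pi_a(C \ot_A Q_i) \cong \pi_{a+i}(C \ot_A N) \qquad \text{for } a > e.
\end{equation}

For a sequence of connective modules write $[X_i] = \colim_r \prod_{i \geq r} X_i$. Thus $\pi_a[X_i]$ is the product of the $\pi_aX_i$ modulo their sum. Take $P = A\{x_1, \dotsc, x_n\}$ as in Lemma \ref{lem:approx} and set $W = [P \ot_A Q_i]$. By (F1),
\begin{equation}\label{eq:product}
K \ot_P W \cong [K \ot_A Q_i] \qquad \text{for every almost perfect $P$-module } K.
\end{equation}

The ring $P_0 = \pi_0P = (\pi_0A)[x_1, \dotsc, x_n]$ is almost perfect over $P$. Indeed, $(\pi_0A)\{x\}$ is almost perfect over $P$ because $A$ is coherent. In turn $P_0$ is almost perfect over $(\pi_0A)\{x\}$, by base change from the Noetherian ring $\mathbb{Z}\{x\}$. Hence
$$W_0 := P_0 \ot_P W \cong [P_0 \ot_A Q_i].$$

Let $C$ be a finitely presented $\pi_0A$-module with $C \ot_A N$ truncated. It is almost perfect over $\pi_0A$, so
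$$C \ot_{\pi_0A} W_0 \cong \big[(C \ot_A Q_i)[x_1, \dotsc, x_n]\big].$$
This is discrete by (\ref{eq:shift}). Therefore $C \ot_{\pi_0A} W_0$ is discrete for every $N$-small $C$.

Suppose in addition that $C$ is a $P_0$-module. The Koszul complex of the operators $x_j \ot 1 - 1 \ot x_j$ on $C \ot_{\pi_0A} P_0$ is a resolution of $C$ of length $n$. So $C \ot_P W \cong C \ot_{P_0} W_0$ is $n$-truncated. Applying this to the homotopy groups of $M''$, we see that $M'' \ot_P W$ is $(m+n)$-truncated.

Take $K \to M$ as in Lemma \ref{lem:approx} with $t = m+n+1$. By (\ref{eq:product}), the map $[K \ot_A Q_i] \to [M'' \ot_A Q_i]$ factors through $M'' \ot_P W$, so it vanishes on $\pi_t$. This means that the composite
$$\pi_t(K \ot_A Q_i) \to \pi_t(M \ot_A Q_i) \to \pi_t(M'' \ot_A Q_i)$$
is zero for all large $i$. The second map is injective by faithful flatness, and the image of the first generates. Thus $\pi_t(M \ot_A Q_i) = 0$ for all large $i$, and (\ref{eq:shift}) shows that $M \ot_A N$ is truncated.
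\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
By hypothesis every ordinary $\pi_0A$-module is $B$-small. Proposition \ref{prop:small}, with $A'' = A'$, shows that $M \ot_{A'} (B \ot_A A') \cong M \ot_A B$ is truncated for every coherent $A'$-module $M$. It is almost perfect because $M$ is.
\end{proof}

The hypothesis on $A \to A'$ cannot be omitted, by \cite[Ex. 3.10]{CW}. Neither can the hypothesis on $A$.

\begin{Example}\label{ex:sharp}
Let $k$ be a field and $R = k[x]_{(x)}[y]/(y^2)$. Let $A = R \oplus V$ be the trivial square-zero extension by an infinite-dimensional vector space over the residue field, and let $\fm$ be its maximal ideal.

Every coherent $A$-module is perfect. To see this, represent it by a minimal complex $F$ of finite free modules. Since $\fm V = 0$, the submodule $VF_i$ consists of cycles. For large $i$ it therefore lies in the finitely generated submodule $dF_{i+1} \subset \fm F_i$. But $VF_i$ injects into $\fm F_i/\fm^2F_i$, where $dF_{i+1}$ has finite-dimensional image. So $F_i = 0$.

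In particular $A \to R/(y)$ has coherent pullback. After inverting $x$ it becomes the map $k(x)[y]/(y^2) \to k(x)$, which does not.
\end{Example}

\section{Geometric stacks}\label{sec:stacks}

For a stack $Y$, coherent pullback only controls those modules on an atlas which descend to $Y$. Theorem \ref{thm:affine} therefore does not apply directly, but Proposition \ref{prop:small} does.

\begin{Theorem}\label{thm:stacks}
Let $Y$ be a coherent truncated geometric stack. Every morphism of geometric stacks $h: Y' \to Y$ with coherent pullback has stable coherent pullback.
\end{Theorem}

\begin{proof}
Choose flat covers $U = \Spec A \to Y$ and $\Spec B \to Y' \times_Y U$, with $A$ coherent. If $\cF \in \Coh(Y)^\heartsuit$, then $\cF|_U \ot_A B$ is a flat pullback of $h^*\cF$, hence is truncated. Since $Y$ is coherent, every object of $\QCoh(Y)^\heartsuit$ thus restricts to a $B$-small module on $U$.

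Let $Z \to Y$ be tamely presented with $Z$ truncated, and let $\cG \in \Coh(Z)$. Choose a flat cover $\Spec A' \to Z \times_Y U$ with $A'$ strictly tamely presented over $A$, and let $M$ be the pullback of $\cG$ to $A'$. Choose also a flat cover $V \to Z$ with $V$ affine. The composite $g: V \to Y$ is affine, and we set
$$\Spec T = V \times_Y U, \qquad \Spec A'' = V \times_Z \Spec A'.$$
Then $A''$ is faithfully flat over both $A'$ and $T$.

As an $A$-module, $\pi_b(\cG|_{\Spec T})$ is the restriction to $U$ of $g_*\pi_b(\cG|_V) \in \QCoh(Y)^\heartsuit$, so it is $B$-small. By Lazard's theorem,
$$\pi_b(M \ot_{A'} A'') \cong \pi_b(\cG|_{\Spec T}) \ot_{\pi_0T} \pi_0A''$$
is a filtered colimit of finite sums of copies of it, hence is also $B$-small.

Proposition \ref{prop:small} now shows that $M \ot_A B$ is truncated. This is the pullback of $\cG$ to the flat cover $\Spec(A' \ot_A B)$ of $Z \times_Y Y'$. Taking $\cG = \mathcal{O}_Z$ shows that $Z \times_Y Y'$ is truncated, and the general case shows that $Z \times_Y Y' \to Z$ has coherent pullback.
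\end{proof}

By \cite[Prop. 5.13]{CW} this extends to ind-geometric stacks. If $Y \cong \colim Y_\alpha$ is a reasonable presentation with coherent terms, a geometric morphism to $Y$ has stable coherent pullback as soon as its base change to each $Y_\alpha$ has coherent pullback.

\section{Coherent pullback, sheaf Hom, and $!$-pullback}\label{sec:BC}

We now study the maps (\ref{eq:BC}) without assuming that $Y'$ is tamely presented. We treat quasi-coherent sheaves first (Theorem \ref{thm:BC}) and then ind-coherent sheaves (Theorem \ref{thm:IndCoh}).

\subsection{Quasi-coherent sheaves}

\begin{Definition}
An $A$-module $F$ is \emph{of Noetherian origin} if $F \cong F_0 \ot_R A$ for some map $R \to A$ from a Noetherian ring and some almost perfect $R$-module $F_0$. Likewise, a proper, almost finitely presented morphism to $\Spec A$ is of Noetherian origin if it is a base change of such a morphism over a Noetherian ring.
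\end{Definition}

\begin{Proposition}\label{prop:eval}
Let $A$ be coherent, $A \to B$ a map with coherent pullback, and $G$ a coherent $A$-module. The natural map
\begin{equation}\label{eq:eval}
\Hom_A(F,G) \ot_A B \to \Hom_A(F, G \ot_A B)
\end{equation}
is an isomorphism if $F$ is of Noetherian origin. If every finitely presented $\pi_0A$-module is of Noetherian origin, it is an isomorphism for every almost perfect $F$.
\end{Proposition}

\begin{proof}
Write $F \cong F_0 \ot_R A$, and let $C(G)$ be the cofiber of (\ref{eq:eval}). This is an exact $A$-linear functor of $G$. If it is nonzero on some coherent module, it is nonzero on some finitely presented $\pi_0A$-module. Among these choose $G$ whose annihilator $\fp \subset \pi_0R$ is maximal.

If $r \in \pi_0R$ is not in $\fp$, the kernel and cokernel of $r$ on $G$ are finitely presented and killed by $\fp + (r)$. So $r$ acts invertibly on $C(G)$. Elements of $\fp$ act by zero. It follows that $\fp$ is prime and that $C(G) \cong C(G)_\fp$.

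Since $F_0$ is almost perfect, $\Hom_R(F_0,-)$ commutes with localization on truncated modules. Both $G$ and $G \ot_A B$ are truncated, so $C(G)$ is the cofiber of
$$\Hom_R(F_0,G_\fp) \ot_A B \to \Hom_R(F_0, G_\fp \ot_A B).$$
Let $\kappa$ be the residue field of $\fp$. Then $G_\fp$ and $G_\fp \ot_A B$ are truncated modules over $A \ot_R \kappa$. Write $F_0 \ot_R \kappa \cong \bigoplus_{i \geq i_0} \kappa^{b_i}[i]$ with each $b_i$ finite. For any truncated $A \ot_R \kappa$-module $H$ we have, naturally in $H$,
$$\Hom_R(F_0,H) \cong \prod_i H^{b_i}[-i] \cong \bigoplus_i H^{b_i}[-i].$$
The last expression commutes with $- \ot_A B$. Thus $C(G) = 0$, a contradiction.

Under the hypothesis of the second claim, (\ref{eq:eval}) is an isomorphism for all coherent $F$, by exactness in $F$. If $F$ is almost perfect then each $\tau_{\leq n}F$ is coherent, and $\Hom_A(F,H) \cong \colim_n \Hom_A(\tau_{\leq n}F,H)$ for every truncated $H$. The claim follows.
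\end{proof}

\begin{Example}\label{ex:origin}
The hypothesis of the second claim holds if $A$ is truncated and strictly tamely presented over $k$, since $A$ is then a filtered colimit of Noetherian rings over which it is flat. It also holds if $A$ is a flat, finitely presented algebra over a valuation ring $V$. Such a ring is coherent \cite[Sec. 7.3]{Gla}. Its finitely presented modules have finite Tor-dimension over $V$, so they descend to a Noetherian model by \cite[Tag 0DHX]{Sta}.
\end{Example}

\begin{Theorem}\label{thm:BC}
Let $h: Y' \to Y$ be a morphism of truncated geometric stacks with stable coherent pullback. Suppose $Y$ has a tamely presented flat cover $\Spec A \to Y$ with $A$ coherent. Let $\cF, \cG \in \Coh(Y)$, and let $f: X \to Y$ be proper and almost finitely presented with $X$ truncated.
\begin{enumerate}
\item If $\cF|_{\Spec A}$ is of Noetherian origin, then $h^*\cHom(\cF,\cG) \to \cHom(h^*\cF,h^*\cG)$ is an isomorphism.
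\item If the base change of $f$ to $\Spec A$ is of Noetherian origin, then $h'^*f^!\cG \to f'^!h^*\cG$ is an isomorphism.
\item If every finitely presented $\pi_0A$-module is of Noetherian origin, both maps are isomorphisms for all $\cF$ and $f$. In particular, this is so whenever $Y$ is tamely presented.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose a flat cover $\Spec B \to Y' \times_Y \Spec A$. Then $A \to B$ has coherent pullback. On truncated objects, $f^!$ and $\cHom(\cF,-)$ commute with flat base change \cite[Props. 6.2, 7.3]{CWig}. As $\cG$ and $h^*\cG$ are truncated, we may replace $h$ by $\Spec B \to \Spec A$. The claims about sheaf Hom are then Proposition \ref{prop:eval} and Example \ref{ex:origin}.

Now $X$ is a quasi-compact separated spectral algebraic space, so perfect complexes generate $\QCoh(X)$ \cite[Prop. 9.6.1.1]{SAG}. Their pullbacks generate $\QCoh(X \times_Y Y')$, because $h'$ is affine. For a perfect complex $E$ on $X$, the module $F = f_*E$ is almost perfect \cite[Thm. 5.6.0.2]{SAG}. By adjunction and base change for $f_*$, applying $\Hom(h'^*E,-)$ to $h'^*f^!\cG \to f'^!h^*\cG$ gives (\ref{eq:eval}) for this $F$. This proves (3).

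For (2), write $X \cong X_0 \times_{\Spec R} \Spec A$ with $R$ Noetherian. The projection to $X_0$ is affine, so it is enough to use those $E$ which are pulled back from $X_0$. For these, $f_*E$ is of Noetherian origin.
\end{proof}

\subsection{Ind-coherent sheaves}
We use the ind-geometric formalism of \cite[Secs. 5--7]{CW}. On a coherent ind-geometric stack, $\IndCoh$ is compactly generated by $\Coh$. The functor $h^*$ and the isomorphism $h^*f_* \cong f'_*h'^*$ are the continuous extensions of their coherent versions.

\begin{Theorem}\label{thm:IndCoh}
Let $h: Y' \to Y$ be a morphism of coherent ind-geometric stacks with stable coherent pullback, and suppose $Y$ is ind-tamely presented.
\begin{enumerate}
\item Let $f: X \to Y$ be ind-proper and almost ind-finitely presented, with $X$ coherent and ind-tamely presented and $X' = X \times_Y Y'$ coherent. Then $h'^*f^! \to f'^!h^*$ is an isomorphism on $\IndCoh(Y)$.
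\item Suppose, as in \cite[Sec. 7]{CW}, that $k$ is an ordinary ring of finite global dimension and that $Y \times Y$ and $Y' \times Y'$ are coherent. Then $h^*\cHom(\cF,-) \to \cHom(h^*\cF,h^*(-))$ is an isomorphism on $\IndCoh(Y)$ for every $\cF \in \Coh(Y)$.
\end{enumerate}
\end{Theorem}

We need a standard fact of Auslander-Buchsbaum type (compare \cite{AF}), whose proof we include.

\begin{Lemma}\label{lem:tordim}
Let $R$ be Noetherian with $\pi_0R$ of finite Krull dimension $d$. Every map $R \to B$ with coherent pullback is of finite Tor-dimension.
\end{Lemma}

\begin{proof}
After base change to $\pi_0R$ we may assume $R$ is ordinary and $B$ is $s$-truncated. We show by induction on $d$ that $C \ot_R B$ is $(s+d)$-truncated for every finitely generated ordinary module $C$. We may assume $R$ is local, with maximal ideal $\fm$.

If $R/\fm \ot_R B$ is nonzero, let $t$ be its top degree. By d\'evissage, $C \ot_R B$ has top degree exactly $t$ for every nonzero $C$ of finite length. The Koszul complex $K$ on a system of parameters is connective with nonzero homology of finite length, so $K \ot_R B$ has top degree at least $t$. Hence $t \leq s+d$, which settles the case $C = R/\fm$.

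Now let $C = R/\fq$ for a prime $\fq \neq \fm$, and assume the claim for all larger primes. Take $x \in \fm \setminus \fq$ and $i > s+d$. Then $\pi_{i+1}(C/xC \ot_R B) = 0$, so $x$ is injective on $\pi_i(C \ot_R B)$. By induction on $d$ this module vanishes after inverting $x$, so it is zero. The general case follows from a prime filtration of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IndCoh}]
Suppose first that all stacks are truncated and geometric. In case (2) put $X = Y$ and $X' = Y'$. The functors involved are continuous, so it suffices to evaluate on $\cG \in \Coh(Y)$. Let $\cH$ be $f^!\cG$ or $\cHom(\cF,\cG)$, and write the Beck-Chevalley map as $\beta: h'^*\cH \to \cH'$. Both $\cH$ and $\cH'$ are truncated.

Let $\Psi: \IndCoh \to \QCoh$ be the canonical t-exact functor, which is an equivalence on truncated objects. Our base change isomorphisms are compatible with $\Psi$ by construction. Hence $\Psi(\beta)$ is the quasi-coherent Beck-Chevalley map, by \cite[Lem. 6.9]{CW} and the proof of \cite[Prop. 7.12]{CW}. It is an isomorphism by Theorem \ref{thm:BC}(3).

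It now suffices to show that the localization $(h'^*\cH)_\fp$ is truncated for every prime $\fp \subset \pi_0k$. For then each $\beta_\fp$ is an isomorphism, and mapping in from compact objects shows that $\beta$ is one.

The proofs of \cite[Props. 6.14, 7.12]{CW} supply the following, using only the hypotheses on $X$ and $Y$. First, $\cH$ is the colimit of the sheaves $\cH_n = \tau_{\geq -n}\cH$, and these are coherent. Second, there are a tamely presented flat cover $\Spec A \to Y$, a flat map $R \to A$ with $R$ almost finitely presented over $k$, and a model $X_0$ over $R$ of $X \times_Y \Spec A$, such that the restriction of $\cH$ to $X \times_Y \Spec A$ is pulled back from a truncated sheaf $\cH^0$ on $X_0$.

Choose a flat cover $\Spec B \to Y' \times_Y \Spec A$. Then $R \to B$ has coherent pullback, hence so does $R_\fp \to B_\fp$. The ring $\pi_0R_\fp$ is of finite type over a Noetherian local ring, so it has finite Krull dimension. By Lemma \ref{lem:tordim}, $B_\fp$ is of finite Tor-dimension over $R$.

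On the flat cover $X_0 \times_{\Spec R} \Spec B$ of $X'$, the sheaf $(h'^*\cH_n)_\fp$ becomes $\tau_{\geq -n}\cH^0 \ot_R B_\fp$. The bounded objects $(h'^*\cH_n)_\fp$ are therefore $m$-truncated for some $m$ independent of $n$. Their colimit $(h'^*\cH)_\fp$ is then $m$-truncated, which proves the geometric case.

The ind-geometric case follows by the proofs of \cite[Props. 6.17, 7.14]{CW}. In those proofs, tameness of $Y'$ and $X'$ and the cohomological dimension of $h$ are used only in order to invoke the geometric case.
\end{proof}

\section{A stably coherent counterexample}\label{sec:counter}

In view of Theorem \ref{thm:stacks}, one might expect Theorem \ref{thm:BC} to hold without any assumption of Noetherian origin. We show that it does not.

\begin{Theorem}\label{thm:counter}
Over any field $k$ there are a stably coherent local $k$-algebra $A$ of Krull dimension zero, an element $v_1 \in A$, and a map of ordinary rings $A \to B$ with stable coherent pullback, such that neither map in (\ref{eq:BC}) is an isomorphism for $\cF = A/v_1A$, $\cG = A$, and $f: \Spec A/v_1A \to \Spec A$.
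\end{Theorem}

Until the last paragraph of the proof, rings and modules are ordinary and $\ot$ and $\Hom$ are underived. Unmarked tensor products are over $k$.

\subsection{A building block}
Let $R \to R'$ be a ring map. We say an $R'$-module $X$ has an \emph{$R$-split free cover} if it is the quotient of a free $R'$-module by a map admitting an $R$-linear section. This property passes to direct sums and summands. Applying the section shows:
\begin{equation}\label{eq:cycles}
\parbox{0.82\textwidth}{if $\phi$ is a matrix over $R$, every solution of $\phi x = 0$ with entries in $X$ is a sum $\sum z_a x_a$, where $x_a \in X$ and the $z_a$ are solutions with entries in $R'$.}
\end{equation}

Let $\Lambda = k[v]/(v^2)$, and consider the exact sequence $0 \to k \xrightarrow{i} \Lambda \xrightarrow{p} k \to 0$ with $i(1) = v$.

\begin{Lemma}\label{lem:block}
There are finite-dimensional local $k$-algebras $\Lambda = T_1 \subset T_2 \subset \cdots$ with union $T$, complexes $K$ and $L$ of flat $T$-modules in degrees $\leq 0$, and chain maps $K \xrightarrow{i} L \xrightarrow{p} K$ with $pi = 0$, such that:
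\begin{enumerate}
\item the $T_{n+1}$-module $T$ has a $T_n$-split free cover for every $n$;
\item the diagram $K \to L \to K$ contains $k \to \Lambda \to k$ as a diagram of $T$-subcomplexes in degree $0$, and over $\Lambda$ this subdiagram has a complement consisting of contractible complexes.
\end{enumerate}
\end{Lemma}

\begin{proof}
We construct diagrams $K^n \to L^n \to K^n$ of finite-dimensional complexes of $T_n$-modules, starting with $k \to \Lambda \to k$. Given stage $n$, let $U_n$ be the direct sum of $T_n$ and all terms of $K^n$ and $L^n$. Let $T_{n+1} = T_n \oplus U_n$ be the trivial square-zero extension. We regard $T_n$-modules as $T_{n+1}$-modules killed by $U_n$.

For a $T_n$-module $X$ put $H(X) = T_n \ot \Hom_{T_n}(U_n,X)$, a free $T_n$-module. Make $X' = H(X) \oplus X$ into a $T_{n+1}$-module by
$$u \cdot (a \ot g, x) = (0, g(au)) \qquad (u \in U_n).$$
The projection defines a complex $\Phi(X) = [X' \to H(X)]$ of $T_{n+1}$-modules in degrees $0$ and $-1$, and $\Phi$ is an additive functor. It contains $X$ as a subcomplex. Over $T_n$ it is naturally the sum of $X$ and the contractible complex $[H(X) = H(X)]$. We obtain stage $n+1$ by applying $\Phi$ to stage $n$ and totalizing. Let $K$ and $L$ be the unions of the $K^n$ and $L^n$. Then (2) holds.

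Write $\mathcal{V}_n$ for the class of summands of direct sums of copies of $U_n$. By construction $U_{n+1}$ lies in $\mathcal{V}_n$ as a $T_n$-module. As $T_{n+1}$-modules, $T$ and the terms of $K$ and $L$ are direct sums of modules from the classes $\mathcal{V}_m$ with $m \geq n+1$. They therefore lie in $\mathcal{V}_{n+1}$.

We claim $U_{n+1}$ has a $T_n$-split free cover. This is clear for its summands $T_{n+1}$ and $H(X)$. For $X'$, with $X$ a term of $K^n$ or $L^n$, use the map
$$T_{n+1} \ot \Hom_{T_n}(U_n,X) = H(X) \oplus \big(U_n \ot \Hom_{T_n}(U_n,X)\big) \to H(X) \oplus X$$
given by the identity and evaluation. Evaluation splits over $T_n$ because $X$ is a summand of $U_n$.

Every module in $\mathcal{V}_{n+1}$ thus has a $T_n$-split free cover, which gives (1). Finally, any matrix over $T$ is defined over some $T_n$. So (\ref{eq:cycles}) verifies the equational criterion of flatness for the terms of $K$ and $L$.
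\end{proof}

\subsection{The ring}
Let $\widetilde{A} = T \ot T \ot \cdots$, and let $v_j$ be the element $v$ of the $j$th factor. Define
$$A = \widetilde{A}/(v_jv_{j+1} : j \geq 1).$$
This is a union of finite-dimensional local algebras, so it is local of Krull dimension zero.

\begin{Lemma}\label{lem:Acoh}
The ring $A$ is stably coherent.
\end{Lemma}

\begin{proof}
Let $A_m = T^{\ot m}/(v_jv_{j+1} : j < m)$, and define $A_{m,n}$ in the same way with $T_n$ in place of $T$. Tensor together $m$ copies of the cover in Lemma \ref{lem:block}(1) and impose the relations. This shows that the $A_{m,n+1}$-module $A_m$ has an $A_{m,n}$-split free cover. By (\ref{eq:cycles}), the kernel on $A_m$ of a matrix over $A_{m,n}$ is generated by its kernel on the Noetherian ring $A_{m,n+1}$. Hence $A_m$ is coherent.

Let $A^{>m}$ be the analogous algebra built from the factors $j > m$, so that $A = (A_m \ot A^{>m})/(v_mv_{m+1})$. Choose a $k$-basis $\{v_{m+1}d_\mu\}$ of $v_{m+1}A^{>m}$, and extend it by elements $c_\nu$ to a basis of $A^{>m}$. As an $A_m$-module,
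$$A = \bigoplus_\nu A_m c_\nu \oplus \bigoplus_\mu (A_m/v_m)\, v_{m+1}d_\mu .$$
The kernel on $A$ of a matrix over $A_m$ is therefore generated by its kernel on $A_m$ together with $v_{m+1}$ times its kernel on $A_m/v_m$. Both are finitely generated, so $A$ is coherent. The same argument applies after adjoining finitely many polynomial variables to every ring.
\end{proof}

\subsection{The module}
For $b \geq 0$ let
$$\bE(b) = K \ot \cdots \ot K \ot L \ot K \ot \cdots,$$
with $L$ in position $b+1$. The infinite tensor product is the union of the finite ones along $k \subset K$. Its terms are flat over every $T^{\ot m}$, hence over $\widetilde{A}$.

Define $\delta: \bE(b) \to \bE(b-1)$ by applying $i$ in position $b$ and $p$ in position $b+1$. Then $\delta^2 = 0$ because $pi = 0$. Let $\bE$ be the direct sum totalization, in which the column $\bE(b)$ occupies degrees $\leq b$. Set
$$\bF = A \ot_{\widetilde{A}} \bE, \qquad N = \coker(\bF_1 \to \bF_0).$$
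The terms of $\bF$ are flat $A$-modules.

Let $\bE^{m} \subset \bE$ be the subcomplex obtained by replacing $K$ and $L$ with $k$ and $\Lambda$ in all positions $j > m$. By Lemma \ref{lem:block}(2),
\begin{equation}\label{eq:split}
\parbox{0.82\textwidth}{over $T^{\ot m} \ot \Lambda \ot \Lambda \ot \cdots$, the double complex $\bE^{m}$ is a direct summand of $\bE$, and its complement has contractible columns.}
\end{equation}
The complement remains acyclic after tensoring with any module over this ring, since it is the union of its subcomplexes with finitely many columns.

Write $E = \bE^{0}$. Its term $E_b$ has basis $e_b, v_{b+1}e_b$ and is killed by the other $v_j$. The differential is $\delta e_b = v_be_{b-1}$, so $E$ is exact except in degree $0$. Below, a subscript $\geq b$ denotes the quotient complex formed by the terms in degrees $\geq b$.

\begin{Lemma}\label{lem:bounded}
The complex $\bF_{\geq 0}$ is a flat resolution of $N$. For every finitely presented $A$-module $M$, we have $\Tor^A_a(M,N) = 0$ for all large $a$.
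\end{Lemma}

\begin{proof}
Every $v_jv_{j+1}$ kills $E$. So (\ref{eq:split}) with $m = 0$ shows that $E \to \bF$ is a quasi-isomorphism, which gives the first claim.

Write $M = M_0 \ot_{T^{\ot m}} A$ for some $m \geq 1$. By (\ref{eq:split}), $M \ot_A \bF$ has the same homology as
$$M_0 \ot_{T^{\ot m}} \big(\bE^{m}/(v_jv_{j+1} : j \geq 1)\big).$$
The columns $b \leq m$ form a subcomplex in degrees $\leq m$. For $b \geq m+1$ the corresponding column of $\bE^m$ is $K^{\ot m} \ot E_b$, and $v_jv_{j+1}$ kills it for all $j \geq m$. The quotient by the subcomplex is therefore $C \ot E_{\geq m+1}$, where
$$C = M_0 \ot_{T^{\ot m}} \big(K^{\ot m}/(v_jv_{j+1} : j < m)\big)$$
lies in degrees $\leq 0$. The complex $E_{\geq m+1}$ has homology only in degree $m+1$. By the K\"unneth formula, $\Tor^A_a(M,N) = H_a(M \ot_A \bF)$ vanishes for $a > m+1$.
\end{proof}

Since $v_1e_0 = \delta e_1$, there is a map $u: A/v_1A \to N$ sending $1$ to $e_0$.

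\begin{Lemma}\label{lem:nofactor}
In the derived category of $A$, the map $u$ does not factor through a perfect complex.
\end{Lemma}

\begin{proof}
If it did, the composite $A/v_1A \to N \simeq \bF_{\geq 0} \to \bF_{\geq b}$ would vanish for large $b$. We show it is nonzero after restricting scalars to
$$S = k[v_1, v_2, \dotsc]/(v_j^2,\, v_jv_{j+1} : j \geq 1).$$
Consider the complex of free $S$-modules
$$G = [\,\cdots \xrightarrow{v_3} S \xrightarrow{v_2} S \xrightarrow{v_1} S\,],$$
with generator $g_a$ in degree $a$. The assignment $g_a \mapsto e_a$ is a chain map $G \to E \subset \bF_{\geq 0}$, and it represents the composite $G \to A/v_1A \xrightarrow{u} N$.

By (\ref{eq:split}) there is an $S$-linear chain retraction $\bF \to E$. It induces a chain map $\bF_{\geq b} \to E_{\geq b} \to k[b]$ sending $e_b$ to $1$. The resulting map $G \to k[b]$ sends $g_b$ to $1$. This is nonzero in the derived category of $S$, because $G$ is a complex of free modules in degrees $\geq 0$ and $\Hom_S(G,k)$ has zero differential.
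\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $B = A \oplus N$ be the trivial square-zero extension. The ring $A$ is stably coherent by Lemma \ref{lem:Acoh}. The map $A \to B$ has coherent pullback by Lemma \ref{lem:bounded}, hence stable coherent pullback by Theorem \ref{thm:stacks}. Put $F = A/v_1A$. It is almost perfect over $A$, so the closed immersion $f$ is almost finitely presented.

We return to derived notation. On global sections, both maps in (\ref{eq:BC}) are the map $\Hom_A(F,A) \ot_A B \to \Hom_A(F,B)$. This has
$$\theta: \Hom_A(F,A) \ot_A N \to \Hom_A(F,N)$$
as a direct summand. Write $N$ as a filtered colimit of perfect complexes $P_\alpha$. The source of $\theta$ is then $\colim \Hom_A(F,P_\alpha)$, so every class in the image of $\pi_0\theta$ factors through a perfect complex. By Lemma \ref{lem:nofactor}, $u$ is not in this image.
\end{proof}

\begin{thebibliography}{CWig}

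\bibitem[AF]{AF} L. Avramov and H.-B. Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem[Bih]{Bih} F. Bihler, \emph{Vogel's notion of regularity for non-coherent rings}, arXiv:math/0612569.

\bibitem[Cha]{Cha} S. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem[CW]{CW} S. Cautis and H. Williams, \emph{Tamely presented morphisms and coherent pullback}, arXiv:2306.03119.

\bibitem[CW2]{CW2} S. Cautis and H. Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal{N}=2$ gauge theories}, preprint, 2023.

\bibitem[CWig]{CWig} S. Cautis and H. Williams, \emph{Ind-geometric stacks}, preprint, 2023. Numbering as cited in \cite{CW}.

\bibitem[DH]{DH} G. Dai and J. Hu, \emph{Direct products of Gorenstein flat modules over coherent rings}, arXiv:2610.22078.

\bibitem[Gai]{Gai} D. Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013), 399--528.

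\bibitem[Gla]{Gla} S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lia]{Lia} S. Liang, \emph{A coherent version of geometric Satake equivalence}, arXiv:2601.07390.

\bibitem[LN]{LN} J. Lipman and A. Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem[Nee]{Nee} A. Neeman, \emph{An improvement on the base-change theorem and the functor $f^!$}, arXiv:1406.7599.

\bibitem[PD]{PD} A. Pavlov and M. Dusman, \emph{Higher coherence of flat algebras}, arXiv:2611.29508.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem[Swa]{Swa} R. Swan, \emph{K-theory of coherent rings}, J. Algebra Appl. \textbf{18} (2019).

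\end{thebibliography}

\end{document}
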